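\documentclass{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newenvironment{claimproof}{\begin{proof}\renewcommand{\qedsymbol}{$\dashv$}}{\end{proof}}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Fin}{\mathcal{P}_{fin}(\mathbb{N})}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}

\title{Harder Examples for Hindman's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a computable $2$-coloring of the positive integers such that no infinite $\Pi^0_5$ set has all of its finite sums in one color. The best previous lower bound was $\Pi^0_3$. The main step is a uniformly computable sequence of colorings for which the colors of the solutions to Hindman's Theorem already determine $\emptyset^{(4)}$. It follows that some computable coloring has no computable full-match.
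\end{abstract}

\maketitle

\section{Introduction}

Write $FS(H)$ for the set of sums of non-empty finite subsets of $H$. Hindman \cite{hindman} proved the following.

\begin{theorem}
For every finite coloring of the positive integers there is an infinite set $H$ such that $FS(H)$ is monochromatic.
\end{theorem}

We call such an $H$ a \emph{solution}, and ask how complicated the solutions to a computable coloring have to be. Blass, Hirst, and Simpson \cite{bhs} showed that there is always a solution computable from $\emptyset^{(\omega+1)}$. They also gave a computable coloring whose solutions all compute $\emptyset'$, and one with no $\Delta^0_2$ solution. Their analysis places the theorem between $\mathbf{ACA_0}$ and $\mathbf{ACA_0^+}$, and its exact strength is still unknown.

Towsner \cite{towsner} gave a short proof of Hindman's Theorem, organized around the notion of a full-match, together with a computable coloring having no $\Sigma^0_2$ solution. Liao \cite{liao} improved the lower bound to $\Pi^0_3$, and this appears to be the best bound to date. In the other direction, Liu and Patey \cite{liupatey} recently showed that if $C$ is not arithmetical then every arithmetical coloring has a solution which does not compute $C$.

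We raise the lower bound by two levels.

\begin{theorem}\label{main}
There is a computable $2$-coloring of the positive integers with no $\Pi^0_5$ solution, and hence no $\Sigma^0_5$ solution.
\end{theorem}

The difficulty is already present in the color of a solution. We give a uniformly computable sequence of $2$-colorings $c_n$ such that every solution to $c_n$ has color $1$ if $n\in\emptyset^{(4)}$ and color $0$ otherwise (Theorem \ref{reading}). In particular, one application of the iterated form of Hindman's Theorem can code $\emptyset^{(4)}$. Theorem \ref{main} is obtained by using these colorings as an oracle in a variant of Liao's diagonalization. We then deduce that some computable finite coloring has no computable full-match (Theorem \ref{nofull}). A coloring of this kind is proposed in \cite[Section 3.3]{towsner}, but Liu and Patey \cite{liupatey} list the existence of computable full-matches as an open question, and our proof does not use that coloring.

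We do not settle whether every computable coloring has an arithmetical solution, or whether Hindman's Theorem is provable in $\mathbf{ACA_0}$.

\section{Prescribing the Color of a Solution}

We work with finite unions, identifying a positive integer with the set of positions of the ones in its binary expansion. Let $\N=\{0,1,\ldots\}$, and let $\Fin$ be the set of \emph{non-empty} finite subsets of $\N$. For $A\subseteq\N$ put $A\rest n=A\cap[0,n]$. For finite $I$, write $I\sqsubseteq A$ if $I$ is an initial segment of $A$, that is, if $I=\emptyset$ or $I=A\rest\max I$. For a statement $\varphi$, let $[\varphi]$ be $1$ if $\varphi$ is true and $0$ otherwise.

\begin{definition}
A \emph{block sequence} is an infinite sequence $H_0,H_1,\ldots$ in $\Fin$ with $\max H_i<\min H_{i+1}$ for all $i$. For $\cS\subseteq\Fin$, $NU(\cS)$ is the set of unions of non-empty finite subfamilies of $\cS$. We say $\cS$ \emph{generates an IP set} if it contains a block sequence.
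\end{definition}

Our colorings are computable, but it is convenient to verify their properties using ultrafilters. Given an ultrafilter $p$ on $\Fin$, ``almost all'' means ``all members of some set in $p$''. If $f$ is a function on $\Fin$ with finite range, $\lim_p f$ is the value it takes at almost all sets.

\begin{definition}
An \emph{idempotent} is an ultrafilter $p$ on $\Fin$ such that:
\begin{itemize}
\item for each $m$, almost all $E$ have $\min E>m$, and
\item a property holds of almost all $X$ if and only if, for almost all $Z$, it holds of $Z\cup E$ for almost all $E$.
\end{itemize}
\end{definition}

We use the standard fact that for every block sequence $H_0,H_1,\ldots$ there is an idempotent containing $NU(\{H_i\mid i\geq m\})$ for every $m$. This is \cite[Lemma 5.11]{hs} for the semigroup $(\Fin,\cup)$.

The goal of this section is the following theorem.

\begin{theorem}\label{infinite}
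Let $D\leq_T\emptyset''$. There is a computable $c:\Fin\rightarrow\{0,1\}$ such that, for every idempotent $p$, $\lim_p c=1$ if and only if $D$ is infinite. An index for $c$ can be computed from an index for $D$ relative to $\emptyset''$.
\end{theorem}

Here is the idea. The color of $X$ will be read off from a sum in a finite group, with one term for each pair of consecutive elements of $X$. For typical $Z$ and $E$, the sums for $Z$, $E$, and $Z\cup E$ have a common value $y$. So the new term, coming from the pair $(\max Z,\min E)$, has to balance both $y$ and whatever changes occur in the terms of $Z$ when $E$ is appended. Each term looks ahead to the next element of $D$. When $D$ is finite, no term of $Z$ changes, and we get an exact equation for $y$. When $D$ is infinite, the terms do change, but the changes are governed by a fixed map $F$, and a constraint on $y$ survives. The next lemma provides an $F$ for which the equation and the constraint are incompatible.

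\begin{lemma}\label{gadget}
There are a finite abelian group $\Theta$, a set $P\subseteq\Theta$ containing $0$, and a map $F:\Theta\rightarrow\Theta$ such that for all $a,d\in\Theta$:
\begin{enumerate}
\item if $F(a+d)-F(a)\in P$ then $d\in P$, and
\item $F(a-F(a))\notin P$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Theta=\Z_4\times\Z_2\times\Z_2$ and $P=\{(0,0,0),(0,1,0),(0,0,1)\}$. Define $F$ by the first two columns of the following table, in which $*$ stands for either element of $\Z_2$.
\[
\begin{array}{c|c|c}
a & F(a) & a-F(a)\\ \hline
(0,0,*) & (1,0,1) & (3,0,*)\\
(0,1,*) & (1,1,0) & (3,0,*)\\
(1,0,*) & (0,1,0) & (1,1,*)\\
(1,1,*) & (2,1,0) & (3,0,*)\\
(2,*,0) & (0,0,1) & (2,*,1)\\
(2,*,1) & (2,0,1) & (0,*,0)\\
(3,0,*) & (3,0,1) & (0,0,*)\\
(3,1,*) & (3,1,0) & (0,0,*)
\end{array}
\]
Entries in two different rows of the second column either have different first coordinates or differ by $(0,1,1)$, so their difference is not in $P$. Hence $F(a+d)-F(a)\in P$ only if $a$ and $a+d$ lie in the same row, and then $d\in P$. This proves (1). We have $F(a)\in P$ exactly when $a$ has the form $(1,0,*)$ or $(2,*,0)$, and no entry of the third column has either form. This proves (2).
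\end{proof}

Fix $\Theta,P,F$ as in the lemma and put $h(a)=F(a)-a$. Let $K=\emptyset'$, with a computable enumeration $K_0\subseteq K_1\subseteq\cdots$ by finite sets. The next definition is based on the short and very short gaps of \cite{bhs}.

\begin{definition}
A \emph{gap} of $X\in\Fin$ is a pair $(u,b)$ of consecutive elements $u<b$ of $X$. It is \emph{open} at a stage $s\geq b$ if $K_s\rest u=K_b\rest u$, and \emph{closed} at $s$ otherwise. It is \emph{permanent} if $K\rest u=K_b\rest u$. We write $\pi(X)$ for the number of permanent gaps of $X$.

The \emph{depth} of $(u,b)$ in $X$ is the number of gaps $(u',b')$ of $X$ with $b'\leq b$ which are open at stage $b$.

We write $Z\ll E$ if $\max Z<\min E$ and
\[K_{\min E}\rest\max Z=K\rest\max Z,\qquad K_{\max E}\rest\min E=K\rest\min E.\]
\end{definition}

A permanent gap $(u,b)$ is open at every stage $s\geq b$. The depth of $(u,b)$ in $X$ is computable and depends only on $X\rest b$.

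\begin{lemma}\label{gaps}
\begin{enumerate}
\item The $i$-th permanent gap of $X$ has depth $i$.
\item If the gap $(u,b)$ of $X$ is followed by some permanent gap of $X$ then $K_{\max X}\rest b=K\rest b$.
\item Suppose $Z\ll E$. Then $(\max Z,\min E)$ is permanent, and every gap of $Z$ which is not permanent is closed at all stages $s\geq\min E$. The depth of a gap of $E$ in $Z\cup E$ exceeds its depth in $E$ by $\pi(Z)+1$.
\item Let $p$ be an idempotent. For almost all $Z$, $\pi(Z)$ is odd and $Z\ll E$ for almost all $E$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $s\geq b'$ and $K_s\rest u'=K\rest u'$, then a gap $(u',b')$ is open at $s$ exactly when it is permanent. Applying this with $s$ the right endpoint of a permanent gap gives (1), and applying it with $s\geq\min E$ gives (3). For (2), if $(u',b')$ is a later permanent gap then $b\leq u'$, $b'\leq\max X$, and $K_{b'}\rest u'=K\rest u'$.

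For (4), fix any $Z$. For almost all $E$, the set $X=Z\cup E$ satisfies $K_{\max X}\rest\min X=K\rest\min X$. By idempotence, this equation holds for almost all $X$. The other two conditions in $Z\ll E$ hold whenever $\min E$ is large. So for every $Z$ we have $Z\ll E$ for almost all $E$. For these $E$ we have $\pi(Z\cup E)=\pi(Z)+1+\pi(E)$. Therefore $\epsilon=\lim_p(\pi\bmod 2)$ satisfies $\epsilon\equiv 2\epsilon+1\pmod 2$, and $\epsilon=1$.
\end{proof}

Now fix $D\leq_T\emptyset''$. By the limit lemma relative to $K$, there is a Turing functional $\Phi$, found uniformly, such that $\Phi^K$ is total and $\lim_t\Phi^K(e,t)=[e\in D]$ for all $e$. For $\sigma\subseteq[0,b]$ we define $\Gamma(\sigma,b)\subseteq[0,b]$ as follows. Given $e\leq b$, find the largest $t\leq b$ such that $\Phi^\sigma(e,t)$ halts within $b$ steps and queries only numbers $\leq b$. Put $e$ in $\Gamma(\sigma,b)$ if there is such a $t$ and the output is $1$. Set
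\[D_{b,s}=\Gamma(K_s\rest b,b),\qquad D_b=\Gamma(K\rest b,b).\]
Then $D_{b,s}$ is computable from $b$ and $s$, and it equals $D_b$ whenever $K_s\rest b=K\rest b$. For each $m$, we have $D_b\rest m=D\rest m$ for all large $b$.

We will give each gap $g=(u,b)$ of $X$ a \emph{label} $L_X(g)\subseteq[0,b]$ and a \emph{value} $v_X(g)\in\Theta$. For finite $I\subseteq\N$ and $t\in X$, write
\[\theta_I(X,t)=\sum_{\substack{g=(u,b)\text{ a gap of }X\\ u\geq t}}[I\sqsubseteq L_X(g)\rest u]\,v_X(g),\qquad \theta_I(X)=\theta_I(X,\min X).\]
Thus $\theta_\emptyset(X)$ is the sum of all the values.

\begin{definition}\label{values}
Labels and values are defined by recursion on $|X|$ and, for fixed $X$, from the last gap to the first. Let $s=\max X$ and let $g=(u,b)$ be a gap of $X$.
\begin{itemize}
\item If $g$ is closed at $s$ then $b<s$, so $g$ is a gap of $X\setminus\{s\}$. It keeps the label and value it has there.
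\item If $g$ is open at $s$ and has odd depth, set $L_X(g)=D_{b,s}$ and $v_X(g)=0$.
\item If $g$ is open at $s$ and has even depth, set $L_X(g)=D_{b,s}$. If $D_{b,s}$ has an element greater than $u$, let $e$ be the least one, call $J=D_{b,s}\rest e$ the \emph{target} of $g$, and put $\rho_X(g)=\theta_J(X,b)$. Otherwise $g$ has no target, and we put $\rho_X(g)=0$. In either case, set $v_X(g)=h(\rho_X(g))$.
\end{itemize}
\end{definition}

Since $\theta_J(X,b)$ involves only the gaps after $g$, the recursion is well founded, and all these objects are computable from $X$. Call a gap of $Z$ \emph{live} if it is permanent and has even depth.

\begin{lemma}\label{compare}
Suppose $Z\ll E$ and $\pi(Z)$ is odd. Let $X=Z\cup E$ and $g_0=(\max Z,\min E)$.
\begin{enumerate}
\item Each gap of $E$ has the same label and value in $X$ as in $E$.
\item The gap $g_0$ is permanent, has even depth in $X$, and has label $D_{\min E}$.
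\item Each live gap $(u,b)$ of $Z$ has label $D_b$ in both $Z$ and $X$.
\item Put $\delta(g)=v_X(g)-v_Z(g)$. For every finite $I$ and every $t\in Z$,
\begin{equation}\label{key}
\begin{split}
\theta_I(X,t)-\theta_I(Z,t)={}&\theta_I(E)+[I\sqsubseteq D_{\min E}\rest\max Z]\,v_X(g_0)\\
&+\sum_{\substack{g=(u,b)\text{ live in }Z\\ u\geq t}}[I\sqsubseteq D_b\rest u]\,\delta(g).
\end{split}
\end{equation}
\end{enumerate}
\end{lemma}
\begin{proof}
For (1), we show by induction on the non-empty initial segments $E'$ of $E$ that the gaps of $E'$ have the same labels and values in $Z\cup E'$ as in $E'$. For gaps closed at $\max E'$, this is the inductive hypothesis. An open gap has the same label in both sets, and its depth has the same parity in both by Lemma \ref{gaps}(3). Its value is determined by these data and by the labels and values of later gaps, so we may proceed from right to left.

By Lemma \ref{gaps}, $g_0$ is permanent and has depth $\pi(Z)+1$. Its label is $D_{\min E,\max E}$, which is $D_{\min E}$ because $Z\ll E$. This gives (2).

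The last permanent gap of $Z$ has depth $\pi(Z)$, which is odd. So every live gap is followed by a permanent gap of $Z$, and (3) follows from Lemma \ref{gaps}(2).

For (4), consider a gap of $Z$ which is not live. If it is permanent then it has odd depth, and its value is $0$ in both $Z$ and $X$. Otherwise it is closed at every stage in $E$, so it inherits its label and value in $X$ from $Z$. In both cases it contributes equally to $\theta_I(X,t)$ and $\theta_I(Z,t)$. The remaining gaps of $X$ are described by (1), (2), and (3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{infinite}]
Define
\[c(X)=[F(\theta_\emptyset(X))\in P].\]
This is computable, uniformly in the index for $D$. Let $p$ be an idempotent and let $y=\lim_p\theta_\emptyset$. We must show that $F(y)\in P$ if and only if $D$ is infinite.

\begin{claim}\label{copies}
For every finite $I$, $\lim_p\theta_I=[I\sqsubseteq D]\,y$.
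\end{claim}
\begin{claimproof}
If $\min Z$ is large enough then, for all $u,b\geq\min Z$, we have $I\sqsubseteq D_b\rest u$ exactly when $I\sqsubseteq D$. For such $Z$, every bracket in (\ref{key}) equals $[I\sqsubseteq D]$, while every bracket in the same equation for $\emptyset$ equals $1$. Let $\psi=\theta_I-[I\sqsubseteq D]\,\theta_\emptyset$. Taking $t=\min Z$ and using Lemma \ref{gaps}(4), we get $\psi(Z\cup E)=\psi(Z)+\psi(E)$ for almost all $Z$ and then almost all $E$. Hence $\lim_p\psi=2\lim_p\psi$, so $\lim_p\psi=0$.
\end{claimproof}

Choose $Z$ so that $\pi(Z)$ is odd, $\theta_\emptyset(Z)=y$, and $\theta_\emptyset(Z\cup E)=y$ for almost all $E$. If $D$ is finite, also require $\min Z$ to exceed every element of $D$. Choose $m\geq\max Z$ so that, if $D$ is infinite, it has an element in $(\max Z,m]$. Finally, choose $E$ so that:
\begin{itemize}
\item $Z\ll E$ and $\theta_\emptyset(Z\cup E)=y$,
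\item $D_{\min E}\rest m=D\rest m$, and
\item $\theta_I(E)=[I\sqsubseteq D]\,y$ for every $I\subseteq[0,m]$.
\end{itemize}
Each of these finitely many conditions holds for almost all $E$. Let $X,g_0,\delta$ be as in Lemma \ref{compare}. For $t\in Z$ put
\[d(t)=y+v_X(g_0)+\sum_{\substack{g=(u,b)\text{ live in }Z\\ u\geq t}}\delta(g).\]
By (\ref{key}) with $I=\emptyset$, we have $d(\min Z)=\theta_\emptyset(X)-\theta_\emptyset(Z)$. So
\begin{equation}\label{ends}
d(\min Z)=0,\qquad d(\max Z)=y+v_X(g_0).
\end{equation}

By Lemma \ref{compare}(3), a live gap of $Z$ has the same target, if any, in $X$ as in $Z$. Call a gap of $Z$ \emph{accurate} if it is live and has a target $J$ with $J\sqsubseteq D$. If $(u,b)$ is accurate then $D_b\rest u=D\rest u$, since $J=D_b\rest\max J$ and $\max J>u$.

\begin{claim}\label{step}
Let $g=(u,b)$ be a gap of $Z$. If $g$ is accurate then
\[d(u)=F(\rho_Z(g)+d(b))-F(\rho_Z(g)).\]
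Otherwise $d(u)=d(b)$.
\end{claim}
\begin{claimproof}
We use induction from right to left. If $g$ is not live then $d(u)=d(b)$ by definition. If $g$ is live then $d(u)=d(b)+\delta(g)$, and $\delta(g)=0$ when $g$ has no target. So suppose $g$ is live with target $J$. Note that $J\subseteq[0,b]$.

Apply (\ref{key}) with $I=J$ and $t=b$. By the inductive hypothesis, any later live gap $g'=(u',b')$ with $\delta(g')\neq 0$ is accurate. Then $D_{b'}\rest u'=D\rest u'$ and $u'\geq b$, so the bracket attached to $g'$ equals $[J\sqsubseteq D]$. By the choice of $E$, so does the bracket attached to $g_0$, and $\theta_J(E)=[J\sqsubseteq D]\,y$. Therefore
\[\rho_X(g)-\rho_Z(g)=[J\sqsubseteq D]\,d(b).\]
If $g$ is not accurate, this gives $\delta(g)=0$. If $g$ is accurate then, writing $\rho=\rho_Z(g)$,
\[d(u)=d(b)+h(\rho+d(b))-h(\rho)=F(\rho+d(b))-F(\rho).\qedhere\]
\end{claimproof}

Suppose $D$ is finite. The target of a gap of $Z$ has an element greater than $\min Z$, so no gap is accurate and $d$ is constant. Let $a=\rho_X(g_0)$. By (\ref{ends}), $y=-h(a)=a-F(a)$. So $F(y)\notin P$ by Lemma \ref{gadget}(2).

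Suppose $D$ is infinite, and let $e\leq m$ be its least element above $\max Z$. The target of $g_0$ is $J=D\rest e$, so $\rho_X(g_0)=\theta_J(E)=y$ by Lemma \ref{compare}(1). Hence $d(\max Z)=y+h(y)=F(y)$. By Claim \ref{step} and Lemma \ref{gadget}(1), for every gap $(u,b)$ of $Z$, if $d(u)\in P$ then $d(b)\in P$. Since $d(\min Z)=0\in P$, it follows that $F(y)=d(\max Z)\in P$.
\end{proof}

\section{Harder Examples}

From now on, Theorem \ref{infinite} is used only through its statement. We write $A=\emptyset^{(4)}$.

\subsection{A Computable Sequence of Colorings Whose Solutions Compute $\emptyset^{(4)}$}

\begin{theorem}\label{reading}
There is a uniformly computable sequence of colorings $c_n:\Fin\rightarrow\{0,1\}$ such that $\lim_p c_n=[n\in A]$ for every idempotent $p$. In particular, if $\cH$ is a block sequence and $c_n$ is constant on $NU(\cH)$, then its value there is $[n\in A]$.
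\end{theorem}
\begin{proof}
There is a relation $Q\leq_T\emptyset''$ such that $n\notin A$ if and only if $\forall x\exists z\,Q(n,x,z)$. Let $\ell_n(t)$ be the largest $x\leq t$ such that $\forall x'<x\,\exists z<t\,Q(n,x',z)$, and let $D^n=\{t\mid\ell_n(t+1)>\ell_n(t)\}$. The sets $D^n$ are uniformly computable from $\emptyset''$, and $D^n$ is infinite exactly when $n\notin A$. Apply Theorem \ref{infinite} to $D^n$ and exchange the two colors. The last statement holds because $NU(\cH)$ belongs to an idempotent.
\end{proof}

The same holds for solutions in the integers, since for any infinite $H$ the set $FS(H)$ contains $NU(\cH)$ for some block sequence $\cH$.

The iterated form of Hindman's Theorem provides a single block sequence $H_0,H_1,\ldots$ such that each $c_n$ is constant on $NU(\{H_i\mid i\geq n\})$. Any such sequence computes $\emptyset^{(4)}$, because $n\in A$ if and only if $c_n(H_n)=1$.

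\subsection{A Computable Coloring with No $\Pi^0_5$ Monochromatic IP Set}

For $E\in\Fin$, define the finite set
\[A_E=\{n\leq\min E\mid c_n(E)=1\}.\]
It is computable from $E$. By Theorem \ref{reading}, for every idempotent and every $T$, almost all $E$ satisfy $A_E\rest T=A\rest T$. So a computable coloring can consult $A$ when it decides how to color $B\cup E$.

The plan of the diagonalization is due to Liao \cite{liao}. For each $n$ and $E$ we may make one request relating the colors of $E$ and $B\cup E$, where $\max B=n$. Each $n$ is assigned to an opponent. An auxiliary coloring $\kappa_n$ is made to take all its values on that opponent's set, and is used to run through all possible $B$. Liao obtains all the values by chaining requests together. We cannot do this, since $A_E$ is only correct for almost all $E$, so we will use a single $E$ and vary the increments instead.

The following is Liao's request lemma, with a variable increment.

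\begin{lemma}\label{request}
Let $G$ be a finite abelian group. Suppose that for $k<\min E$ we can compute a set $R(k,E)\in\Fin$ with maximum $k$ and an element $j(k,E)\in G$. Then there is a computable $f:\Fin\rightarrow G$, found uniformly, such that for all $k<\min E$,
\[f(R(k,E)\cup E)=f(E)+j(k,E).\]
\end{lemma}
\begin{proof}
Define $w(k,E)$ by recursion on $k$, for all $E$ with $\min E>k$: writing $R=R(k,E)$, set
\[w(k,E)=j(k,E)-\sum_{i\in R,\ i<k}w\bigl(i,(R\cup E)\setminus[0,i]\bigr).\]
Let $f(X)=\sum_{i\in X,\ i<\max X}w(i,X\setminus[0,i])$. In $f(R\cup E)$, the terms with $i\in E$ sum to $f(E)$ and the terms with $i\in R$ sum to $j(k,E)$.
\end{proof}

The next notion lets us treat sums and unions at the same time.

\begin{definition}
A \emph{system} is a sequence $\cS^0\supseteq\cS^1\supseteq\cdots$ of non-empty subsets of $\Fin$ such that:
\begin{itemize}
\item $\min B\geq m$ for every $B\in\cS^m$, and
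\item if $B\in\cS^m$ and $E\in\cS^{\max B+1}$ then $B\cup E\in\cS^m$.
\end{itemize}
The system is $\Pi^0_5$ if $\{\langle m,B\rangle\mid B\in\cS^m\}$ is $\Pi^0_5$.
\end{definition}

Given a system, choose $H_0\in\cS^0$ and $H_{i+1}\in\cS^{\max H_i+1}$. Then $NU(\{H_i\mid i\geq m\})\subseteq\cS^m$ for each $m$. So some idempotent contains every $\cS^m$.

\begin{theorem}\label{systems}
There is a computable $c:\Fin\rightarrow\{0,1\}$ which is not constant on $\cS^0$ for any $\Pi^0_5$ system $(\cS^m)$.
\end{theorem}
\begin{proof}
Let $W^O_e$ be the $e$-th set computably enumerable in an oracle $O$, and let $W^O_{e,t}$ be the part enumerated by stage $t$, using only $O\rest t$. We also allow the index $\infty$, with $W^O_\infty=\emptyset$. Every $\Pi^0_5$ system has an index $e\in\N$ such that
\begin{equation}\label{index}
\cS^m=\{B\mid\langle m,B\rangle\notin W^A_e\}\quad\text{for all }m.
\end{equation}

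We first assign numbers to indices. Let $\alpha(n)$ be the least $e\leq n$ such that $e\notin\{\alpha(0),\ldots,\alpha(n-1)\}$ and $\langle 0,B\rangle\notin W^A_e$ for some $B$ with $\max B=n$. If there is no such $e$, let $\alpha(n)=\infty$. Let $\alpha^O_t(n)$ be defined by the same recursion with $W^O_{e,t}$ in place of $W^A_e$. It is computable from $n$, $t$, and $O\rest t$. For fixed $n$, we have $\alpha^A_t(n)=\alpha(n)$ for all large $t$.

Next we define $\kappa_n:\Fin\rightarrow\Z_{2^n}$. Fix $n$ and $E$. For $k<\min E$, make the following definitions by recursion on $k$, breaking ties in a fixed computable way.
\begin{itemize}
\item Let $e(k)=\alpha^{A_E}_k(n)$.
\item The \emph{lifetime} of a set $B$ with $\max B=k$ is the least $t\leq\min E$ such that $\langle n+1,B\rangle\in W^{A_E}_{e(k),t}$, or $\min E+1$ if there is no such $t$. Let $R_n(k,E)$ be a set with maximum $k$ whose lifetime is greatest, and let $\ell(k)$ be that lifetime.
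\item For $j\in\Z_{2^n}$, let $\lambda_k(j)$ be the largest $\ell(k')$ among those $k'<k$ with $e(k')=e(k)$ and $j_n(k',E)=j$, or $-1$ if there is no such $k'$. Let $j_n(k,E)$ be a $j$ for which $\lambda_k(j)$ is least.
\end{itemize}
Let $\kappa_n$ be given by Lemma \ref{request} applied to $R_n$ and $j_n$.

Finally, list the $2^n$ sets with maximum $n$ as $B_{n,j}$, for $j\in\Z_{2^n}$. By Lemma \ref{request} again, there is a computable $c:\Fin\rightarrow\Z_2$ such that
\begin{equation}\label{flip}
c(B_{n,\kappa_n(Y)}\cup Y)\neq c(Y)\quad\text{whenever }n<\min Y.
\end{equation}

Let $(\cS^m)$ be a $\Pi^0_5$ system, with index $e$ as in (\ref{index}).

\begin{claim}
There is an $n$ with $\alpha(n)=e$.
\end{claim}
\begin{claimproof}
Infinitely many $n\geq e$ are maxima of members of $\cS^0$. If $\alpha$ never took the value $e$ then $\alpha(n)<e$ for all these $n$. But $\alpha$ takes each finite value at most once.
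\end{claimproof}

Fix this $n$.

\begin{claim}
The coloring $\kappa_n$ takes every value on $\cS^{n+1}$.
\end{claim}
\begin{claimproof}
Call $k$ \emph{good} if $\alpha^A_k(n)=e$ and $\cS^{n+1}$ has a member with maximum $k$. There are infinitely many good numbers. Let $M$ be the $2^n$-th one. Choose $T\geq M$ so that every pair $\langle n+1,B\rangle\in W^A_e$ with $\max B\leq M$ is already in $W^A_{e,T}$. Since some idempotent contains $\cS^{M+1}$, we can choose $E\in\cS^{M+1}$ with $\min E>T$ and $A_E\rest T=A\rest T$.

Consider the construction for $n$ and $E$. For $k\leq M$ we have $e(k)=\alpha^A_k(n)$. If $k\leq M$ and $e(k)=e$, then a set with maximum $k$ has lifetime greater than $T$ exactly when it belongs to $\cS^{n+1}$. So for these $k$, $\ell(k)>T$ exactly when $k$ is good, and in that case $R_n(k,E)\in\cS^{n+1}$.

It follows that, for good $k\leq M$, we have $\lambda_k(j)>T$ exactly when $j=j_n(k',E)$ for some good $k'<k$. There are fewer than $2^n$ such $k'$, so $j_n(k,E)$ differs from all these values. Thus $j_n(k,E)$ runs through $\Z_{2^n}$ as $k$ runs through the good numbers $\leq M$. For each of these $k$, the set $R_n(k,E)\cup E$ belongs to $\cS^{n+1}$, and
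\[\kappa_n(R_n(k,E)\cup E)=\kappa_n(E)+j_n(k,E).\qedhere\]
\end{claimproof}

Since $\alpha(n)=e$, there is a $j$ with $B_{n,j}\in\cS^0$. Choose $Y\in\cS^{n+1}$ with $\kappa_n(Y)=j$. Then $Y$ and $B_{n,j}\cup Y$ both belong to $\cS^0$, and they have different colors by (\ref{flip}).
\end{proof}

If $\cS$ is a $\Pi^0_5$ set generating an IP set, then the sets $\{B\in NU(\cS)\mid\min B\geq m\}$ form a $\Pi^0_5$ system, because $\Pi^0_5$ is closed under bounded quantification. So $c$ is not constant on $NU(\cS)$. The integer version is similar.

\begin{proof}[Proof of Theorem \ref{main}]
Regard the coloring $c$ of Theorem \ref{systems} as a coloring of the positive integers, and let $H$ be an infinite $\Pi^0_5$ set. Let $\cS^m$ consist of the positive multiples of $2^m$ which are sums of distinct elements of $H$, each at least $2^m$. This relation is $\Pi^0_5$, again by bounded quantification, and the sets $\cS^m$ are decreasing. They are non-empty, since among any $2^m$ integers some non-empty subset has sum divisible by $2^m$. If $B\in\cS^m$ has highest binary position $n$ then its summands are less than $2^{n+1}$, so they are distinct from the summands of any $E\in\cS^{n+1}$. Hence $B+E\in\cS^m$, and this sum corresponds to the union $B\cup E$. So $(\cS^m)$ is a $\Pi^0_5$ system, and $c$ is not constant on $\cS^0\subseteq FS(H)$.

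Every infinite $\Sigma^0_5$ set has an infinite $\Delta^0_5$ subset, so there is no $\Sigma^0_5$ solution either.
\end{proof}

\subsection{A Computable Coloring with No Computable Full-Match}

Following \cite{towsner}, we say that a finite $\cB\subseteq\Fin$ \emph{full-matches} a block sequence $\cH$ for a coloring $f$ if the members of $\cB$ lie below those of $\cH$, and for every $E\in NU(\cH)$ there is a $B\in\cB$ with $f(B)=f(B\cup E)=f(E)$. Towsner's proof of Hindman's Theorem iterates full-matches, and we need only keep track of the complexity of that iteration.

\begin{theorem}\label{nofull}
There is a computable finite coloring of $\Fin$ for which no finite set full-matches a computable block sequence.
\end{theorem}
\begin{proof}
Suppose not. Let $f_0$ be the coloring $c$ of Theorem \ref{systems}, and let $\cH_0$ be the sequence of singletons. Suppose we have a computable block sequence $\cH_n$ and a computable finite coloring $f_n$ of $NU(\cH_n)$. Identifying $NU(\cH_n)$ with $\Fin$, we obtain a finite $\cB_n\subseteq NU(\cH_n)$ which full-matches, for $f_n$, a computable block sequence $\cH_{n+1}\subseteq NU(\cH_n)$. For $E\in NU(\cH_{n+1})$ let $f_{n+1}(E)=\langle B,f_n(E)\rangle$, where $B$ is the first member of $\cB_n$ with $f_n(B)=f_n(B\cup E)=f_n(E)$. The conditions on $\cB_n$ and on an index for $\cH_{n+1}$ are $\Pi^0_2$, so $\emptyset''$ can carry out this construction.

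Consider the tree of sequences $(B_0,\ldots,B_n)$ such that $B_i\in\cB_i$ for each $i$ and $c$ is constant on $NU(\{B_0,\ldots,B_n\})$. To see that it is infinite, fix $n$ and any $E\in NU(\cH_{n+1})$, and choose $B_n,\ldots,B_0$ in turn. If $f_{i+1}$ is constant on $NU(\{B_{i+1},\ldots,B_n,E\})$, let $B_i$ be the first coordinate of its value. Then $f_i$ is constant on $NU(\{B_i,\ldots,B_n,E\})$. At $i=0$ we have a node of the tree.

The tree and its finite branching are computable from $\emptyset''$, so it has a path computable from $\emptyset'''$. This path is a $\Delta^0_4$ block sequence whose unions are monochromatic for $c$, contradicting Theorem \ref{systems}.
\end{proof}

\section{Conclusion}

The natural goal is a computable coloring with no arithmetical solution, and we have not reached it. The proof of Theorem \ref{systems} works for any oracle $A$ which satisfies Theorem \ref{reading}. So extending Theorem \ref{reading} to every $\emptyset^{(k)}$ would show that no fixed number of jumps suffices to compute solutions, and hence that Hindman's Theorem is not provable in $\mathbf{ACA_0}$. The obstacle to iterating our construction is the first clause of Definition \ref{values}. It freezes the value of a gap once the gap has closed, which is safe because the enumeration of $\emptyset'$ never takes anything back. An approximation to $\emptyset''$ can close a gap by mistake, and we do not know how to recover from this. It remains possible that every computable coloring has a $\Delta^0_6$ solution.

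\end{document}
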